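\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\fact}{fact}

\title{Simple optimal searching of maximal subrepetitions in a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A maximal $\delta$-subrepetition, where $0<\delta<1$, is a factor with exponent
in $[1+\delta,2)$ whose minimal period does not continue in either direction.
Kolpakov proved that all such factors of a word of length~$n$ over an integer
alphabet can be found in $O(\frac{n}{\delta}\log\frac{1}{\delta})$ time. We give
a short proof of this theorem which uses only the periodicity lemma, radix
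sorting, and a suffix array with longest common prefix queries. The resulting
deterministic algorithm takes $O(\frac{n}{\delta})$ time, which is optimal.
\end{abstract}

Throughout the paper $w=w[1]\ldots w[n]$ is a word over an integer alphabet: its
letters are nonnegative integers of value $n^{O(1)}$. We let $w[0]$ be an extra
letter which does not occur in~$w$. A {\it factor} $w[i..j]=w[i]\ldots w[j]$,
where $1\le i\le j\le n$, is considered together with its place in~$w$, but an
equality between factors means equality of words. An integer $p\ge 1$ is a
{\it period} of a word~$v$ if any two letters of~$v$ at distance~$p$ are equal.
We write $\per(v)$ for the minimal period of~$v$ and $e(v)=|v|/\per(v)$ for its
{\it exponent}. Two different occurrences of~$v$ always start at least $\per(v)$
positions apart.

We work in the word RAM model, where radix sorting orders $m$ tuples of constant
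length with entries in $[0,O(n)]$ in $O(n+m)$ time. Beyond this, only the
following two standard facts are used without proof.

\begin{lemma}[periodicity lemma~\cite{FW}]
A word of length at least $p+q$ with periods $p$ and~$q$ has the period
$\gcd(p,q)$.
\label{perlem}
\end{lemma}

For positions $x,y$ let $\lcp(x,y)$ be the length of the longest common prefix
of $w[x..n]$ and $w[y..n]$. Let $\lcs(x,y)$ be the length of the longest common
suffix of the possibly empty words $w[1..x-1]$ and $w[1..y-1]$.

\begin{proposition}[\cite{KSB,BF}]
In deterministic $O(n)$ time one can sort the suffixes of~$w$ lexicographically
and build a structure which returns any value $\lcp(x,y)$ or $\lcs(x,y)$ in
constant time.
\label{lce}
\end{proposition}

Let $0<\delta<1$. A factor $r=w[i..j]$ with $\per(r)=p$ is a {\it maximal
$\delta$-subrepetition} if $1+\delta\le e(r)<2$ and
\begin{enumerate}
\item $w[i-1]\neq w[i+p-1]$,
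\item $j=n$ or $w[j+1]\neq w[j+1-p]$.
\end{enumerate}
Factors of exponent at least~2 with these two properties are called {\it runs}.

\begin{problem}
Given $w$ and~$\delta$, list the maximal $\delta$-subrepetitions of~$w$.
\label{prob}
\end{problem}

Kolpakov, Podolskiy, Posypkin and Khrapov~\cite{KPPK} split this problem into two
tasks: list the maximal $\frac{1}{\delta}$-gapped repeats, and select those whose
period is the minimal period of the factor they span. There are $O(n/\delta)$
such repeats~\cite{CKK,GIIKM}, and the algorithm of Gawrychowski, I, Inenaga,
K\"oppl and Manea~\cite{GIIKM} lists them in $O(n/\delta)$ time. Starting from
that algorithm, Kolpakov~\cite{Kol} solved Problem~\ref{prob} in
$O(\frac{n}{\delta}\log\frac{1}{\delta})$ time, for $\delta$ bounded away from~1,
and left the bound $O(n/\delta)$ open. His selection procedure classifies the
repeats arising from pairs of runs and sweeps the word with a family of balanced
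trees. Alternatively, each repeat can be tested by $O(\log\frac{1}{\delta})$
prefix-suffix queries of Kociumaka, Radoszewski, Rytter and Wale\'n~\cite{KRRW}.
This route is mentioned in~\cite{Kol} as a randomized one, and the journal
version of~\cite{KRRW} makes it deterministic. It is the shortest earlier
derivation of the theorem that we know, but on top of~\cite{GIIKM} it needs the
optimal structure for internal pattern matching, which is built from
recompression, synchronizing sets and deterministic dictionaries.

We solve both tasks directly. The main new point is Lemma~\ref{crit}: a smaller
period of a repeat either stops exactly where the repeat ends, or is the
difference of the periods of two repeats with the same start. Selection then
takes two sorted scans. Sections \ref{secnum} and~\ref{secseed} give a short
count of the repeats and a short algorithm for listing them, so that we do not
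rely on~\cite{GIIKM} or on any theorem about runs. The earlier ideas used in
these two sections are credited there.

\section{Repeats}

For $1\le i<i+p\le n$ put
$$
\fin(i,p)=i+p+\lcp(i,i+p)-1.
$$
Thus a factor $w[i..j]$ has the period~$p$ if and only if $j\le\fin(i,p)$.

The pair $\sigma=(i,p)$ is a {\it maximal repeat} if $w[i]=w[i+p]$ and
$w[i-1]\neq w[i+p-1]$. All repeats below are maximal, and we call them simply
{\it repeats}. The repeat~$\sigma$ has the {\it start}~$i$, the {\it period}~$p$,
the {\it end} $\fin(i,p)$ and the {\it copy length} $c=\lcp(i,i+p)$. Its
{\it left} and {\it right copies} are the equal factors $w[i..i+c-1]$ and
$w[i+p..i+p+c-1]$. The copies are allowed to overlap.

Suppose that $x<y$ and $w[x]=w[y]$. Then exactly one repeat of period $y-x$
contains $x$ in its left copy or, equivalently, $y$ in its right copy. This is
the repeat $(x-\lcs(x,y),\,y-x)$, and we call it the {\it extension} of the
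positions $x,y$.

Put $\fact(\sigma)=w[i..\fin(i,p)]$. This factor has length $p+c$. As
in~\cite{KPPK}, we call $\sigma$ {\it principal} if $\per(\fact(\sigma))=p$.
Comparing the definitions gives the following fact.

\begin{proposition}
The map $\sigma\mapsto\fact(\sigma)$ is a bijection from the principal repeats
with $\delta p\le c<p$ to the maximal $\delta$-subrepetitions.
\label{bij}
\end{proposition}

We may assume $\delta\ge 1/n$, since no factor has its exponent strictly between
$1$ and $1+1/n$. Let $\alpha=\lceil 1/\delta\rceil$, and let $M$ be the set of
all repeats with $p\le\alpha c$. It contains all repeats of
Proposition~\ref{bij}, so it suffices to compute $M$ and select its principal
repeats.

\section{Principal repeats}
\label{secprin}

Denote by $G(i,c)$ the set of periods of those repeats from~$M$ which have the
start~$i$ and the copy length~$c$.

\begin{lemma}
Let $\sigma=(i,p)\in M$ have the copy length~$c$ and the end~$j$. Put $G=G(i,c)$
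and $d=\min G$. Then $\sigma$ is not principal if and only if at least one of the
following conditions holds:
\begin{enumerate}
\item[\rm (a)] some repeat $(i',q)\in M$ with $i'\le i$ and $q<p$ has the end~$j$;
\item[\rm (b)] some $t\in G$ with $d<t\le p$ satisfies $\fin(i,t-d)\ge j$.
\end{enumerate}
\label{crit}
\end{lemma}

{\bf Proof.} Either condition gives $w[i..j]$ a period less than~$p$, namely $q$
or $t-d$. Conversely, let $q<p$ be a period of $w[i..j]$, so that
$\fin(i,q)\ge j$.

If $\fin(i,q)=j$, the extension of the positions $i,i+q$ ends at~$j$ and starts
no later than~$i$. It has a smaller period and longer copies than~$\sigma$, so it
belongs to~$M$, and (a) holds.

Otherwise $j<n$ and $w[i..j+1]$ has the period~$q$. For $1\le t\le p$ put
$z_t=w[i+t-1..i+t+c]$. Since $t\le p\le\alpha c$, we have $t\in G$ if and only if
$$
z_t=a\,w[i..i+c-1]\,b\quad\mbox{for some letters } a\neq w[i-1],\ b\neq w[i+c].
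$$
As $i+p+c=j+1$, all the factors $z_t$ lie in $w[i..j+1]$. Hence for
$1\le t\le p-q$ we have $z_t=z_{t+q}$, and therefore
$$
t\in G\iff t+q\in G.
$$
Now $p\in G$ gives $p-q\in G$, so $d\le p-q$. In turn, $d\in G$ gives $d+q\in G$.
Thus (b) holds with $t=d+q$. \qed

\medskip
For example, take $w=\texttt{dabacadabaca}$ and $\alpha=10$. Then
$G(2,1)=\{2,4,8,10\}$. The repeat $(2,8)$ spans the factor $\texttt{abacadaba}$,
and condition~(b) finds the smaller period of this factor as $6=8-2$.

\begin{lemma}
Given~$M$, its principal repeats can be selected in $O(n+|M|)$ time.
\label{select}
\end{lemma}

{\bf Proof.} Sort $M$ by end and then by period. Scan each group with a common
end, keeping the least start seen so far. The periods within a group are
distinct, so (a) holds for the current repeat exactly when the minimum over the
earlier repeats is at most its start.

Next sort the whole of~$M$ by start, then by copy length, then by period. This
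lists each set $G(i,c)$ in increasing order, beginning with its minimum~$d$. Scan
it, keeping the maximum of $\fin(i,t-d)$ over the elements $t>d$ seen so far, the
current one included. Condition~(b) holds for the current repeat exactly when
this maximum is at least its end.

By Proposition~\ref{lce} both scans take constant time per repeat. We keep the
repeats for which neither condition holds. \qed

\section{Number of repeats}
\label{secnum}

A {\it scale} is a number $\ell\in\{1,4,16,\ldots\}$ with $\ell\le n$. Let
$M_\ell$ be the set of all repeats with $c\ge\ell$ and $p\le 8\alpha\ell$. The
next lemma is a variant of the known bounds for gapped
repeats~\cite{CKK,GIIKM,IK}. Its treatment of copies with a periodic prefix
follows~\cite{KPPK,GIIKM}, and grouping periods into geometric ranges is familiar
from the counting of runs~\cite{Ryt}.

\begin{lemma}
The sum of $|M_\ell|$ over all scales is $O(\alpha n)$.
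\label{count}
\end{lemma}

{\bf Proof.} Clearly $|M_1|\le 8\alpha n$. For a scale $\ell\ge 4$ put
$h=\ell/2$, and call the factors of length~$h$ the {\it windows} of this scale.
Call a window {\it periodic} if its exponent is at least~8. Cut the positions
of~$w$ into $\lceil n/h\rceil$ blocks of at most $h$ consecutive positions, and
mark the following windows:
\begin{enumerate}
\item for each block, the rightmost nonperiodic window starting in it, if there
is one;
\item each periodic window $v=w[x..x+h-1]$ with $w[x-1]\neq w[x+\per(v)-1]$.
\end{enumerate}

Every repeat $(i,p)\in M_\ell$ has a marked window of scale~$\ell$ inside one of
its copies. Indeed, let $u$ be the common prefix of length~$h$ of the copies. If
$u$ is nonperiodic, the window marked for the block of~$i$ starts in $[i,i+h-1]$,
and it lies in the left copy because $c\ge 2h$. Let $u$ be periodic. The two
copies are preceded by different letters, and one of these letters differs from
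$u[\per(u)]$. The corresponding copy begins with a marked window.

If a window~$v$ lies in the left copy of a repeat of period~$p$, then $v$ occurs
again $p$ positions to the right, and $v$ and~$p$ determine the repeat.
Occurrences of~$v$ are at least $\per(v)$ apart, so at most $8\alpha\ell/\per(v)$
values $p\le 8\alpha\ell$ are possible. Right copies are symmetric. Hence $v$
lies in a copy of at most $16\alpha\ell/\per(v)=32\alpha\,e(v)$ repeats
from~$M_\ell$. It remains to show that the exponents of the marked windows of all
scales add up to $O(n)$.

The windows of the first kind contribute at most
$\sum_h 8\lceil n/h\rceil=O(n)$. Let each window $v=w[x..x+h-1]$ of the second
kind spread its exponent evenly over the positions of its right half. Each such
position~$y$ receives $2/q$, where $q=\per(v)$. Let $Q$ be the power of two with
$Q\le q<2Q$. We claim that $y$ and~$Q$ determine~$v$.

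Since $y-x\ge h/2\ge 4q$, the factor $z=w[y-4Q..y-1]$ lies in~$v$. As $|z|>2q$,
Lemma~\ref{perlem} shows that $\per(z)$ divides~$q$. Since $z$ contains $q$
consecutive letters of~$v$, it follows that $\per(z)$ is a period of~$v$. So
$q=\per(z)$ is determined by $y$ and~$Q$. Then $x$ is determined as the least
position for which $w[x..y]$ has the period~$q$. Finally, $h$ is the unique power
of two with $h/2\le y-x<h$. This proves the claim.

Each position therefore receives at most $\sum_Q 2/Q\le 4$, and the windows of
the second kind contribute at most $4n$. \qed

\section{Computing of repeats}
\label{secseed}

As in~\cite{CKK,GIIKM}, we obtain repeats by extending pairs of equal factors of
geometrically growing lengths. We let these factors start only at the positions
of a difference cover, so that all scales together involve $O(n)$ positions.
Difference covers were used for suffix sorting in~\cite{BK} and for $\lcp$
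queries in~\cite{GKRW}, and a similar sampling finds maximal exact matches
in~\cite{GB}. Jumping over positions with a common left context is an idea of
Brodal, Lyngs\o, Pedersen and Stoye~\cite{BLPS}. With these tools periodic
factors need no separate treatment.

For a scale $\ell=s^2$ put
$$
A_\ell=\{x : x\bmod\ell<s\},\qquad B_\ell=\{y : y\bmod s=0\},
$$
where $x$ and~$y$ range over $[1,n-\ell+1]$. Then $|A_\ell|+|B_\ell|\le 3n/s$,
which sums to at most $6n$ over all scales. Since $s$ divides~$\ell$, for all
integers $x$ and~$p$ we have
\begin{equation}
x\bmod\ell<s\ \mbox{ and }\ (x+p)\bmod s=0
\quad\iff\quad x\bmod\ell=(-p)\bmod s.
\label{cover}
\end{equation}
For a fixed~$p$, exactly one of any $\ell$ consecutive integers~$x$ satisfies
these conditions.

An {\it $\ell$-seed} is a pair of positions $x\in A_\ell$, $y\in B_\ell$ such
that
$$
x<y\le x+8\alpha\ell,\qquad \lcp(x,y)\ge\ell,\qquad \lcs(x,y)<\ell.
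$$

\begin{lemma}
For each scale~$\ell$, the extensions of the $\ell$-seeds are distinct repeats
from~$M_\ell$. Every repeat from~$M$ is the extension of a seed of some scale.
\label{seeds}
\end{lemma}

{\bf Proof.} The extension $(i,p)$ of an $\ell$-seed $x,y$ has copy length at
least~$\ell$ and period $p=y-x\le 8\alpha\ell$, so it belongs to~$M_\ell$.
Moreover, $i\le x<i+\ell$, so by~(\ref{cover}) the repeat determines the seed.

Let $(i,p)\in M$ have the copy length~$c$, and take the largest power $\ell$ of~4
with $2\ell-1\le c$. Then $\ell\le c<8\ell$, so $\ell$ is a scale and
$p\le 8\alpha\ell$. Choose $x\in[i,i+\ell-1]$ satisfying the conditions
in~(\ref{cover}), and put $y=x+p$. We have $\lcs(x,y)=x-i<\ell$ and
$\lcp(x,y)=c-(x-i)\ge\ell$. In particular, $y\le n-\ell+1$. Thus $x,y$ is an
$\ell$-seed with the extension $(i,p)$. \qed

\begin{lemma}
The seeds of all scales can be listed in $O(n+S)$ time, where $S$ is their
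number.
\label{list}
\end{lemma}

{\bf Proof.} For each~$\ell$ divide $A_\ell\cup B_\ell$ into {\it classes}
according to the word $w[x..x+\ell-1]$. To compute the classes of all scales at
once, radix sort the $O(n)$ pairs $(\ell,x)$ with $x\in A_\ell\cup B_\ell$, first
by~$\ell$ and then by the lexicographic rank of $w[x..n]$. Each class becomes a
contiguous part of the list, and $\lcp$ queries between neighbours find its
boundaries. One more radix sort, by class number and then by position, puts every
class in increasing order.

Both positions of a seed lie in one class. Fix a class of scale~$\ell$, and call
its positions $x,y$ {\it similar} if $x=y$ or $\lcs(x,y)\ge\ell$. This is an
equivalence relation which can be tested in constant time. Let $Y$ be the
increasing list of the positions of the class that belong to~$B_\ell$. Cut $Y$
into maximal segments of consecutive similar elements, and give each element a
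pointer to the beginning of the next segment. Also give each position
$x\in A_\ell$ of the class a pointer to the first element of~$Y$ greater
than~$x$. One right-to-left pass over the class computes all these pointers.

For each such~$x$, walk along~$Y$ from that first element. While the current
element~$y$ exists and $y\le x+8\alpha\ell$, proceed as follows:
\begin{itemize}
\item if $y$ is not similar to~$x$, report $x,y$ and move to the next element;
\item if $y$ is similar to~$x$, jump to the beginning of the next segment.
\end{itemize}
A jump omits only positions similar to~$x$, so the walk reports exactly the
$\ell$-seeds with the first position~$x$. Since the segments are maximal, each
jump is followed by a report or by the end of the walk. The walk therefore takes
constant time plus constant time per reported seed. \qed

\section{Algorithm for solving Problem~\ref{prob}}

After the preprocessing of Proposition~\ref{lce}, the algorithm has three stages.
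\begin{enumerate}
\item List the seeds of all scales by Lemma~\ref{list}.
\item Compute the extension of each seed, keep the extensions with
$p\le\alpha c$, and remove duplicates by radix sorting.
\item Select the principal repeats by Lemma~\ref{select}, and output
$\fact(\sigma)$ for each selected repeat~$\sigma$ with $\delta p\le c<p$.
\end{enumerate}
By Lemma~\ref{seeds} the second stage produces exactly the set~$M$, so the output
is correct by Proposition~\ref{bij}. Lemmas \ref{seeds} and~\ref{count} give
$$
|M|\le S\le\sum_\ell|M_\ell|=O(\alpha n).
$$
Hence each stage takes $O(\alpha n)=O(n/\delta)$ time, and we have proved the
following theorem.

\begin{theorem}
For every $0<\delta<1$, the maximal $\delta$-subrepetitions of a word of
length~$n$ over an integer alphabet can be listed deterministically in
$O(\frac{n}{\delta})$ time.
\label{main}
\end{theorem}

In~\cite{Kol} the value $\delta$ is bounded away from~1, so
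$\log\frac{1}{\delta}=\Omega(1)$. Thus Theorem~\ref{main} contains the
$O(\frac{n}{\delta}\log\frac{1}{\delta})$ bound of that paper.

\section{Conclusion}

Theorem~\ref{main} also settles the problem left open in~\cite{Kol}. Its bound is
optimal in the worst case for $1/n\le\delta\le 1/2$, as an example
from~\cite{CKK} shows. In the word $ab_1ab_2\ldots ab_k$, where the letters
$a,b_1,\ldots,b_k$ are distinct, any two occurrences of~$a$ at distance at most
$1/\delta$ are the ends of a maximal $\delta$-subrepetition, and there are
$\Omega(n/\delta)$ such pairs. We do not know whether the running time can be
reduced to $O(n)$ plus the size of the output.

\end{document}
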